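\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}

\title{Superlensing of rough objects using hyperbolic metamaterials:\\ sharp estimates in the scalar and electromagnetic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the magnification of an object by a shell of hyperbolic metamaterial with a small loss $\delta$. Bonnetier and Nguyen proved convergence as $\delta\to0$ for scalar equations and objects that are $C^1$ where they touch the lens. We treat all bounded measurable objects, in every dimension and at every frequency, as well as the Maxwell system, and we determine the error up to constant factors. For objects with ellipticity constant $K$, boundary measurements converge at the rate $\delta^{4K/(K+1)^2}$. In the quasistatic regime this exponent is asymptotically optimal as $K\to\infty$ in every dimension. In the plane we identify the optimal exponent for every $K$ in terms of the integral means spectrum of conformal maps.
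\end{abstract}

\section{Introduction}

A superlens forms an image whose resolution is not limited by the wavelength. The first candidates were made of negative index materials \cite{Veselago,NMM,Pendry}. Nguyen proved that suitable shells of such materials magnify an arbitrary object, for acoustic \cite{Ng1} and for electromagnetic waves \cite{Ng2}.

Hyperbolic metamaterials (HMMs), whose material tensors have eigenvalues of both signs, offer another route. Lenses of this kind were proposed in \cite{Jacob} and built in \cite{Liu}. The time-harmonic equation is hyperbolic inside an HMM and elliptic outside it, which makes the limit of vanishing loss delicate. See \cite{MMS} for the singular fields created by a hole in an HMM, and \cite{CK} for the limiting absorption principle in a homogeneous HMM.

The work closest to ours is that of Bonnetier and Nguyen \cite{BN}. They introduced two families of hyperbolic shells, tuned and complementary. For scalar equations in two and three dimensions, they proved that the field converges in $H^1$ as the loss vanishes, and that outside the lens its limit is the field of the magnified object \cite[Theorem 1]{BN}. The object must be $C^1$ near the inner face of the lens, and no rate is given.

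Our aim is to remove the hypothesis on the object, to find the size of the error, and to treat the Maxwell system. The hypothesis cannot simply be deleted from their statement: without it the field in the lens can be unbounded in $H^1$, however small the contrast. We show that the image converges nevertheless.

\medskip
We first describe the lens. Let $d\ge2$, $k\ge0$, $0<r_1<r_2$ and $0<\delta\le1$. Let $\Omega\subset\mR^d$ be a smooth bounded connected open set with $B_{r_2}\subset\subset\Omega$. Put
\[
D=B_{r_2}\setminus\overline{B_{r_1}},\qquad \Gamma=\partial B_{r_2},\qquad \tau=r_1/r_2 .
\]
In $D$ we take
\begin{equation}\label{lens}
A^H=r^{1-d}\alpha(r)\,e_r\otimes e_r+r^{3-d}\beta(r)(I-e_r\otimes e_r),\qquad \Sigma^H=r^{1-d}\gamma(r),
\end{equation}
where $\alpha,\beta,\gamma$ are real and piecewise $C^1$ on $[r_1,r_2]$, and $\alpha\beta\le-c<0$. On spherical harmonics of degree $n$, the equation $\dive(A^H\nabla u)+k^2\Sigma^Hu=0$ becomes
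\begin{equation}\label{ode}
u'=p/\alpha,\qquad p'=(\ell\beta-k^2\gamma)u,\qquad \ell=n(n+d-2).
\end{equation}
We call the lens \emph{transparent} if every solution of \eqref{ode} satisfies $(u,p)(r_2)=(u,p)(r_1)$, for all $n\ge0$ when $k>0$ and for all $n\ge1$ when $k=0$. The two mechanisms of \cite{BN} provide examples.
\begin{itemize}
\item \emph{Complementary lenses.} The functions $\alpha,\beta,\gamma$ are odd about $(r_1+r_2)/2$, so all solutions of \eqref{ode} are even about that point. This works for all $d,k,r_1,r_2$.
\item \emph{Tuned lenses.} Here $\alpha=-\beta=1$. Either $d=2$, $k=0$ and $r_2-r_1\in2\pi\mN$; or $d\ge3$, $k>0$, $\gamma=(d-2)^2/(4k^2)$ and $r_2-r_1\in4\pi\mN$.
\end{itemize}
Transparency is necessary for the convergence proved below (Remark \ref{rem-nec}).

The object is a pair $(a,\sigma)$ of bounded measurable functions in $B_{r_1}$, where $a$ is a symmetric matrix and
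\[
\Re a\ge cI,\qquad \Im a\le0,\qquad \Im\sigma\ge0 .
\]
Let $(A_\delta,\Sigma_\delta)$ equal $(I,1)$ outside $B_{r_2}$, $(A^H-i\delta I,\Sigma^H+i\delta)$ in $D$, and $(a,\sigma)$ in $B_{r_1}$. Given $f\in L^2(\Omega)$ vanishing in $D$ and $g\in L^2(\partial\Omega)$, we consider
\begin{equation}\label{pb}
\dive(A_\delta\nabla u_\delta)+k^2\Sigma_\delta u_\delta=f\ \text{ in }\Omega,\qquad
\partial_\nu u_\delta-iku_\delta=g\ \text{ on }\partial\Omega .
\end{equation}
The \emph{magnified problem}, with solution $\hat u\in H^1(\Omega)$, is \eqref{pb} with $(A_\delta,\Sigma_\delta,f)$ replaced by
\[
(\hat A,\hat\Sigma,\hat f)(x)=\begin{cases}(I,1,f(x))&\text{in }\Omega\setminus B_{r_2},\\
(\tau^{d-2}a,\tau^d\sigma,\tau^df)(\tau x)&\text{in }B_{r_2}.\end{cases}
\]
We compare $\hat u$ with the function $\tilde u_\delta$ equal to $u_\delta(x)$ outside $B_{r_2}$ and to $u_\delta(\tau x)$ in $B_{r_2}$.

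Let $\cN$ be the space of solutions of the magnified problem with zero data. We always impose the following conditions on the data and normalizations of the solutions.
\begin{itemize}
\item If $k=0$, then $\cN$ consists of the constants. We require $\int_{B_{r_1}}f=0$ and $\int_\Omega f=\int_{\partial\Omega}g$, and solutions have zero mean on $\partial\Omega$.
\item If $k>0$, the elements of $\cN$ vanish outside $B_{r_2}$ (Section \ref{sec-proof1}). Since unique continuation can fail for measurable coefficients, we do not assume $\cN=\{0\}$. We require $\int_\Omega\hat f\psi=0$ for $\psi\in\cN$, which is automatic for sources outside the lens. We take $\hat u$ and $\tilde u_\delta$ orthogonal to $\cN$ in $L^2(\Omega)$.
\end{itemize}
When $f=0$ we write $\Lambda_\delta g=u_\delta|_{\partial\Omega}$ and $\hat\Lambda g=\hat u|_{\partial\Omega}$. These boundary measurements are regarded as operators in $L^2(\partial\Omega)$.

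Let $(Y_j)$ be a real orthonormal basis of spherical harmonics on $\partial B_1$, of degrees $n_j$. The constant one is omitted when $k=0$. Set
\[
\lambda_j=\max\big\{1,\sqrt{n_j(n_j+d-2)}\big\},\qquad m_j=\min\{1,\delta\lambda_j\}.
\]
Let $\hat u_j$ and $\hat p_j$ be the coefficients of $\xi\mapsto\hat u(r_2\xi)$ and $\xi\mapsto r_2^{d-1}(\hat A\nabla\hat u)(r_2\xi)\cdot\xi$ in this basis, and put
\begin{equation}\label{omega}
\hat U_j=(\lambda_j^{1/2}\hat u_j,\lambda_j^{-1/2}\hat p_j),\qquad
\omega_1(\delta)=\sum_jm_j|\hat U_j|^2,\qquad \omega_2(\delta)=\sum_jm_j^2|\hat U_j|^2 .
\end{equation}
The sum $\sum|\hat U_j|^2$ is finite, because the Cauchy data of $\hat u$ lie in $H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma)$. Hence $\omega_2(\delta)\le\omega_1(\delta)\to0$ as $\delta\to0$.

We write $x\asymp y$ for $cy\le x\le Cy$. Constants never depend on $\delta$, $f$ or $g$. For $k=0$ they depend only on the lens, $\Omega$ and the bounds on $a$. For $k>0$ they also depend on $k$, on $\|\sigma\|_\infty$ and on the norm of the solution operator of the magnified problem.

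\begin{theorem}\label{thm1}
Assume that the lens is transparent. For every object and $0<\delta\le1$, problem \eqref{pb} has a unique normalized solution $u_\delta\in H^1(\Omega)$, and the following hold.
\begin{enumerate}
\item[(a)] $\|\tilde u_\delta-\hat u\|^2_{H^1(\Omega\setminus\Gamma)}\asymp\omega_2(\delta)$. In particular $u_\delta\to\hat u$ in $H^1(\Omega\setminus\overline{B_{r_2}})$.
\item[(b)] The power $P_\delta=\delta\int_D(|\nabla u_\delta|^2+k^2|u_\delta|^2)$ absorbed by the lens satisfies $P_\delta\asymp\omega_1(\delta)$.
\item[(c)] $\|\Lambda_\delta-\hat\Lambda\|\le C\sup\{\omega_1(\delta):f=0,\ \|g\|_{L^2}\le1\}$. If $a$ and $\sigma$ are real, the two sides are comparable.
\item[(d)] The family $(u_\delta)$ is bounded in $H^1(\Omega)$ if and only if $\sum_j\lambda_j|\hat U_j|^2<\infty$. In that case it converges in $H^1(\Omega)$ to the unique normalized solution of \eqref{pb} with $\delta=0$.
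\end{enumerate}
\end{theorem}

If $a$ is $C^1$ near $\partial B_{r_1}$, then $\hat u$ is $H^2$ in an exterior collar of $\Gamma$, so that $\sum\lambda_j^2|\hat U_j|^2\le C(\|f\|_{L^2}^2+\|g\|_{L^2}^2)$. Theorem \ref{thm1} therefore contains \cite[Theorem 1]{BN}. It also shows that $\|\tilde u_\delta-\hat u\|_{H^1(\Omega\setminus\Gamma)}$ is then of order exactly $\delta$, unless $\hat U=0$.

\medskip
For rough objects the rate depends on the contrast. Every object satisfies, for some $K>1$,
\begin{equation}\label{K}
|\xi|^2+|\hat A\xi|^2\le(K+K^{-1})\,\Re(\hat A\xi\cdot\bar\xi)\qquad\text{for }\xi\in\mC^d .
\end{equation}
For real $\hat A$ this means $K^{-1}I\le\hat A\le KI$. When $k=0$, let $s_d(K)$ be the supremum of those $s$ such that $\|\Lambda_\delta-\hat\Lambda\|=O(\delta^s)$ for every real object satisfying \eqref{K}.

Let $\mathcal Q_K$ be the class of $K$-quasiconformal maps $\phi$ of $\mC$ that are conformal in $|z|>1$, with $\phi(z)=z+O(1/z)$ at infinity. Set
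\[
b_\phi=\limsup_{\rho\downarrow1}\frac{\log\int_0^{2\pi}|\phi'(\rho e^{it})|^2\,dt}{|\log(\rho-1)|},\qquad \cB(K)=\sup_{\phi\in\mathcal Q_K}b_\phi .
\]
Thus $\cB(K)$ is the value at $t=2$ of the universal integral means spectrum $B_K(t)$ of conformal maps with a $K$-quasiconformal extension.

\begin{theorem}\label{thm2}
Assume that the lens is transparent and let $K>1$.
\begin{enumerate}
\item[(i)] For all $d\ge2$ and $k\ge0$, condition \eqref{K} implies
\[
\omega_1(\delta)\le C\delta^{4K/(K+1)^2}\big(\|f\|^2_{L^2}+\|g\|^2_{L^2}\big),\qquad
\|\Lambda_\delta-\hat\Lambda\|\le C\delta^{4K/(K+1)^2}.
\]
\item[(ii)] For $k=0$ and all $d\ge2$,
\[
\frac{4K}{(K+1)^2}\le s_d(K)\le s_2(K)=1-\cB(K)\le\frac4{K+1}.
\]
Moreover, there are a real object satisfying \eqref{K} and a smooth $f$ supported outside $\overline{B_{r_2}}$ such that, with $g=0$, we have $\|\nabla u_\delta\|_{L^2(D)}\to\infty$.
\end{enumerate}
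\end{theorem}

We use two known facts about $\cB$. Put $\kappa=(K-1)/(K+1)$.
\begin{itemize}
\item Prause and Smirnov \cite[Section 3]{PS} showed that $B_K(t)=\kappa t-1$ for $t\ge2/\kappa$. By convexity $\cB(K)\ge2\kappa-1$, which is the last inequality in (ii).
\item Ivrii \cite{Ivrii} showed that $\cB(K)/\kappa^2$ has a limit as $K\to1$. This limit lies in $(0.879,1)$ by \cite{AIPP,Hed}. Since $\cB$ is nondecreasing, $\cB(K)>0$ for all $K>1$.
\end{itemize}
Prause and Smirnov also proved, by holomorphic motions, that $\cB(K)\le\kappa^2$. Since $1-\kappa^2=4K/(K+1)^2$, part (i) is a counterpart of their bound in all dimensions. Our proof is different.

Theorem \ref{thm2} gives $s_d(K)\sim4/K$ as $K\to\infty$ in every dimension. We do not obtain a closed formula for $s_d(K)$. For $d=2$, finding one is equivalent to the open problem of computing $\cB(K)$. For $d\ge3$ we do not know whether $s_d(K)=s_2(K)$.

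\medskip
The argument of \cite{BN} compares $u_\delta$ with a lossless solution in $H^1(\Omega)$, and for rough objects such a solution need not exist. We instead replace the lens by a linear relation between the jump and the mean of the Cauchy data on its two faces, as is customary for thin sheets. This relation is strictly dissipative and has size $m_j$ on the $j$th harmonic. The rest of the medium enters only through its passivity.

Section \ref{sec2} contains this reduction and the proof of Theorem \ref{thm1}. Section \ref{sec3} treats the Maxwell system (Theorem \ref{thm3}). The rates of convergence are proved in Section \ref{sec4}.

\section{Superlensing in the scalar case}\label{sec2}

\subsection{Two lemmas}

We consider \eqref{ode} with complex coefficients $\alpha_\delta,\beta_\delta,\gamma_\delta$ such that
\begin{equation}\label{loss}
|\alpha_\delta-\alpha|+|\beta_\delta-\beta|+|\gamma_\delta-\gamma|\le C\delta,\qquad
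\min\{-\Im\alpha_\delta,-\Im\beta_\delta,\Im\gamma_\delta\}\ge c\delta .
\end{equation}
Then $|\alpha_\delta|$ is bounded below uniformly in $\delta$. Problem \eqref{pb} corresponds to
\[
(\alpha_\delta,\beta_\delta,\gamma_\delta)=(\alpha-i\delta r^{d-1},\ \beta-i\delta r^{d-3},\ \gamma+i\delta r^{d-1}).
\]
Fix a degree $n$, with $n\ge1$ if $k=0$. Put $\lambda=\max\{1,\sqrt\ell\}$ and $m=\min\{1,\delta\lambda\}$. For a solution $(u,p)$, set
\[
U=(\lambda^{1/2}u,\lambda^{-1/2}p),\qquad S=\tfrac12\big(U(r_2)+U(r_1)\big),\qquad X=J\big(U(r_2)-U(r_1)\big),
\]
where $J(x_1,x_2)=(ix_2,-ix_1)$. The matrix $J$ is unitary and Hermitian, and $\langle JU,U\rangle=-2\Im(p\bar u)$. Consequently
\begin{equation}\label{flux}
\Re\langle X,S\rangle=\Im(p\bar u)(r_1)-\Im(p\bar u)(r_2).
\end{equation}

\begin{lemma}\label{lem1}
Assume that the lossless system is transparent in degree $n$ and that \eqref{loss} holds. Each $S\in\mC^2$ comes from exactly one solution, so that $X=ZS$ for some matrix $Z$. With constants independent of $n$ and $\delta$,
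\begin{equation}\label{Z}
|ZS|\asymp m|S|,\qquad \Re\langle ZS,S\rangle\asymp\delta\lambda\int_{r_1}^{r_2}|U|^2\,dr\asymp m|S|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write the system as $U'=M_\delta U$. Then $|M_\delta-M_0|\le C\delta\lambda$ and
\[
M_0=\lambda\begin{pmatrix}0&1/\alpha\\ \beta&0\end{pmatrix}+O(1).
\]
For a lossless solution put $e=|\beta||U_1|^2+|U_2|^2/|\alpha|$. Since $\alpha\beta<0$, the terms of order $\lambda$ in $e'$ cancel. Hence $|e'|\le Ce$ between the discontinuities of the coefficients, and at each of these $e$ changes by a bounded factor. The lossless propagator is therefore bounded uniformly in $n$.

Duhamel's formula and Gronwall's lemma now give, for $\delta>0$,
\begin{equation}\label{gronwall}
|U(r)|\le Ce^{C\delta\lambda|r-t|}|U(t)|\qquad\text{for }r,t\in[r_1,r_2].
\end{equation}
Let $L=\max|U|$. Duhamel's formula and transparency give $|X|\le C\delta\lambda L$. Since also $|X|\le2L$, we have $|X|\le CmL$.

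Next, $(p\bar u)'=|p|^2/\bar\alpha_\delta+(\ell\beta_\delta-k^2\gamma_\delta)|u|^2$ and $\ell+k^2\asymp\lambda^2$. Thus \eqref{loss} and \eqref{flux} yield
\[
\Re\langle X,S\rangle\asymp\delta\lambda\int_{r_1}^{r_2}|U|^2\,dr .
\]
By \eqref{gronwall}, $|U|\ge cL$ on an interval of length $(r_2-r_1)\min\{1,1/(\delta\lambda)\}$. Therefore
\[
cmL^2\le\Re\langle X,S\rangle\le|X||S|\le CmL|S|\le CmL^2 .
\]
It follows that $L\asymp|S|$. In particular the map from the two-dimensional space of solutions to $S\in\mC^2$ is bijective, and \eqref{Z} holds.
\end{proof}

Let $\cH$ be the space of square summable sequences $(U_j)$ in $\mC^2$. We denote by $m$, $J$ and $Z$ the diagonal operators with entries $m_j$, $J$ and $Z_j$, where $Z_j$ is given by Lemma \ref{lem1}.

\begin{lemma}\label{lem2}
Let $G$ be a bounded operator in $\cH$ such that $\Re\langle GX,X\rangle\ge0$ for all $X$. For every $\hat U\in\cH$, the system
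\begin{equation}\label{sheet}
X=ZS,\qquad S=\hat U-GX
\end{equation}
has a unique solution $(X,S)\in\cH^2$. With constants that depend only on $\|G\|$ and on those in \eqref{Z},
\begin{equation}\label{sheet-est}
\|X\|\asymp\|m\hat U\|,\qquad \|m^{-1/2}X\|\asymp\|m^{1/2}S\|\asymp\|m^{1/2}\hat U\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\delta\le m_j\le1$, the operator $Z$ is invertible. If $X=ZS$, then
\[
\Re\langle(Z^{-1}+G)X,X\rangle\ge\Re\langle S,ZS\rangle\ge c\|m^{1/2}S\|^2\ge c\|X\|^2 .
\]
System \eqref{sheet} reads $(Z^{-1}+G)X=\hat U$. By the Lax--Milgram theorem it is uniquely solvable, and $\|(Z^{-1}+G)^{-1}\|\le C$.

The identity $(Z^{-1}+G)(X-Z\hat U)=-GZ\hat U$ gives $\|X\|\le C\|Z\hat U\|$. The identity $Z\hat U=X+ZGX$ gives the reverse inequality. As $\|Z\hat U\|\asymp\|m\hat U\|$, this proves the first estimate. Finally,
\[
\|m^{1/2}(S-\hat U)\|\le C\|X\|\le C\min\{\|mS\|,\|m\hat U\|\}\le C\min\{\|m^{1/2}S\|,\|m^{1/2}\hat U\|\}.
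\]
Together with $|X_j|\asymp m_j|S_j|$, this proves the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec-proof1}

\noindent\emph{Step 1: the magnified problem.} Consider the symmetric bilinear form
\[
\fa(u,\psi)=\int_{\Omega\setminus\Gamma}\big(\hat A\nabla u\cdot\nabla\psi-k^2\hat\Sigma u\psi\big)-ik\int_{\partial\Omega}u\psi .
\]
On $H^1(\Omega)$ it is coercive up to a compact term. Hence $\cN$ has finite dimension, and $\fa(u,\cdot)=F$ is solvable exactly when $F$ vanishes on $\cN$. This gives $\hat u$.

If $k>0$ and $\psi\in\cN$, the imaginary part of $\fa(\psi,\bar\psi)=0$ shows that $\psi=0$ on $\partial\Omega$. Then $\partial_\nu\psi=0$ as well, and $\psi=0$ outside $B_{r_2}$ by unique continuation for the Helmholtz equation.

\medskip\noindent\emph{Step 2: prescribed jumps.} Call $v\in H^1(\Omega\setminus\Gamma)$ \emph{source-free} if it solves the homogeneous magnified equation in $\Omega\setminus\Gamma$ and the homogeneous boundary condition. For $k=0$ we also require its two traces on $\Gamma$ to have the same mean. In that case both total fluxes through $\Gamma$ vanish by the divergence theorem, so the constant harmonic contributes to none of the identities below. Let $V^+,V^-\in\cH$ be the outer and inner Cauchy data of $v$, defined as in \eqref{omega}.

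For each $X\in\cH$ there is exactly one normalized source-free $v$ with $J(V^+-V^-)=X$, and
\begin{equation}\label{jump}
\|v\|_{H^1(\Omega\setminus\Gamma)}\asymp\|X\| .
\end{equation}
Indeed, $X$ prescribes a jump $\eta\in H^{1/2}(\Gamma)$ of the trace and a jump $\varphi\in H^{-1/2}(\Gamma)$ of the conormal derivative. Choose $v_1$ vanishing in $B_{r_2}$, with outer trace $\eta$ and norm at most $C\|X\|$. Then solve
\[
\fa(v_2,\psi)=-\fa(v_1,\psi)-\int_\Gamma\varphi\psi\qquad\text{for all }\psi\in H^1(\Omega).
\]
The right-hand side vanishes on $\cN$: by Step 1 if $k>0$, and because $\varphi$ has zero mean if $k=0$. After normalization, $v=v_1+v_2$ is the required function. Uniqueness is clear, and the lower bound in \eqref{jump} is the trace theorem.

Define a bounded operator in $\cH$ by $GX=-\frac12(V^++V^-)$. The computation leading to \eqref{flux}, followed by Green's formula on each side of $\Gamma$, gives
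\begin{equation}\label{passive}
\Re\langle GX,X\rangle=\sum_j\Im\big(V^+_{j,2}\overline{V^+_{j,1}}-V^-_{j,2}\overline{V^-_{j,1}}\big)=-\Im\fa(v,\bar v)\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3: existence, uniqueness, (a) and (b).} Let $u_\delta$ be a normalized solution of \eqref{pb}. In $D$ its coefficients solve the lossy system \eqref{ode}, so they define sequences $S$ and $X=ZS$. If $k=0$, the mean of $u_\delta$ over spheres is constant in $D$, because the total flux is zero.

The dilation $x\mapsto\tau x$ preserves both $u$ and $r^{d-1}A\nabla u\cdot e_r$. By the transmission conditions, $v=\tilde u_\delta-\hat u$ is therefore source-free, with
\[
V_j^+=U_j(r_2)-\hat U_j,\qquad V_j^-=U_j(r_1)-\hat U_j .
\]
Thus $(X,S)$ solves \eqref{sheet}.

Conversely, let $(X,S)$ be the solution of \eqref{sheet}. Step 2 defines $v$, and hence $u_\delta$ outside $D$. Lemma \ref{lem1} defines its coefficients in $D$; if $k=0$ we add the constant that matches the means. By \eqref{Z},
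\begin{equation}\label{power}
P_\delta\asymp\delta\sum_j\lambda_j\int_{r_1}^{r_2}|U_j|^2\,dr\asymp\|m^{1/2}S\|^2 .
\end{equation}
So the series converges in $H^1(D)$. Its Cauchy data match on both faces, and $u_\delta$ solves \eqref{pb}. This proves existence and uniqueness. Statements (a) and (b) follow from \eqref{sheet-est}, \eqref{jump} and \eqref{power}.

\medskip\noindent\emph{Step 4: proof of (c).} Let $f=0$. Let $\hat u^*$ solve the magnified problem with boundary data $g^*$, and let $\hat U^*$ be its Cauchy data. Applying Green's formula to both sides of $\fa(v,\hat u^*)=\fa(\hat u^*,v)$ gives
\[
\int_{\partial\Omega}g^*v=\sum_j\Big(\hat U^*_{j,2}(V^+-V^-)_{j,1}-\hat U^*_{j,1}(V^+-V^-)_{j,2}\Big).
\]
By \eqref{sheet-est}, the modulus of this sum is at most
\[
\|m^{1/2}\hat U^*\|\,\|m^{-1/2}X\|\le C\|m^{1/2}\hat U^*\|\,\|m^{1/2}\hat U\|.
\]
Taking the supremum over $g$ and $g^*$ gives the upper bound.

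If $a$ and $\sigma$ are real, the energy identities for the two problems are
\[
P_\delta+k\int_{\partial\Omega}|u_\delta|^2=-\Im\int_{\partial\Omega}g\bar u_\delta,\qquad
k\int_{\partial\Omega}|\hat u|^2=-\Im\int_{\partial\Omega}g\bar{\hat u}.
\]
By (a), $\|u_\delta\|_{L^2(\partial\Omega)}\le C\|g\|_{L^2}$. Subtracting the identities gives $P_\delta\le C\|\Lambda_\delta-\hat\Lambda\|\,\|g\|_{L^2}^2$, and (b) yields the lower bound.

\medskip\noindent\emph{Step 5: proof of (d).} By (b),
\[
P_\delta/\delta\asymp\sum_j\min\{\lambda_j,1/\delta\}|\hat U_j|^2 ,
\]
and the right-hand side increases to $\sum\lambda_j|\hat U_j|^2$ as $\delta\downarrow0$. With (a), this proves the criterion.

Suppose that the sum is finite. Since $U_j(r_1)\to\hat U_j$, each mode converges in $H^1(D)$ by continuous dependence for \eqref{ode}. By \eqref{Z} and the bound $\|S-\hat U\|^2\le C\omega_2(\delta)$, the tails satisfy
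\[
\sum_{\lambda_j>N}\lambda_j\int_{r_1}^{r_2}|U_j|^2\,dr\le C\sum_{\lambda_j>N}\lambda_j|\hat U_j|^2+C\,\frac{\omega_2(\delta)}\delta .
\]
Here $\omega_2(\delta)/\delta\le\sum m_j\lambda_j|\hat U_j|^2\to0$ by dominated convergence. So $u_\delta$ converges in $H^1(\Omega)$, and its limit solves the lossless problem.

For any normalized lossless solution $u_0\in H^1(\Omega)$, transparency gives $X=0$. Hence $\tilde u_0=\hat u$, and \eqref{ode} determines $u_0$ in $D$. \hfill$\Box$

\begin{remark}\label{rem-nec}\rm
Let the shell \eqref{lens} be arbitrary, and take the object with $\hat A=I$ and $\hat\Sigma=1$. If $\tilde u_\delta\to\hat u$ in $H^1(\Omega\setminus\Gamma)$ for all sources, then the lens is transparent. Indeed, choosing $\hat u=\chi(r)Y_j$ with $\chi$ smooth and supported near $r_2$ produces any prescribed vector $\hat U_j$. Both $U_j(r_1)$ and $U_j(r_2)$ tend to this vector, so the lossless propagator fixes it.

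For example, let $d=2$ and $k=0$. The lens $a_\theta e_\theta\otimes e_\theta-a_re_r\otimes e_r$ of \cite{Jacob}, with constants $a_r,a_\theta>0$, has this convergence property exactly when $\sqrt{a_\theta/a_r}\log(r_2/r_1)\in2\pi\mN$. The planar tuned shell with $\gamma=0$ does not have it for $k>0$, since $u=r$ solves \eqref{ode} in degree $0$.
\end{remark}

\section{Superlensing for the Maxwell system}\label{sec3}

Let $d=3$ and $k>0$. The lens has permittivity
\[
\eps^H=r^{-2}\eps_r(r)\,e_r\otimes e_r+\eps_t(r)(I-e_r\otimes e_r)
\]
and a permeability $\mu^H$ of the same form. The four coefficients are real and piecewise $C^1$, with $\eps_r\eps_t\le-c$ and $\mu_r\mu_t\le-c$. We call the lens transparent if \eqref{ode} is transparent in all degrees $n\ge1$ for both triples
\begin{equation}\label{triples}
(\alpha,\beta,\gamma)=(1/\mu_t,1/\mu_r,\eps_t)\qquad\text{and}\qquad(\alpha,\beta,\gamma)=(1/\eps_t,1/\eps_r,\mu_t).
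\end{equation}
This holds when the four coefficients are odd about $(r_1+r_2)/2$. It also holds for the single layer
\[
\eps_r=\mu_r=-\eps_t=-\mu_t=\frac1{2k},\qquad r_2-r_1\in4\pi\mN,
\]
since then $u''+(n+\frac12)^2u=0$.

The object is a pair $(\eps,\mu)$ of bounded measurable symmetric matrices in $B_{r_1}$, with uniformly positive real parts and nonnegative imaginary parts. Let $(\eps_\delta,\mu_\delta)$ equal $(I,I)$ outside $B_{r_2}$, $(\eps^H+i\delta I,\mu^H+i\delta I)$ in $D$, and $(\eps,\mu)$ in $B_{r_1}$. For $f\in L^2(\Omega)^3$ vanishing in $D$ and a tangential field $g\in L^2(\partial\Omega)^3$, consider
\begin{equation}\label{maxwell}
\curl E=ik\mu_\delta H,\quad \curl H=-ik\eps_\delta E+f\ \text{ in }\Omega,\qquad H\times\nu-E_T=g\ \text{ on }\partial\Omega .
\end{equation}
Here $E_T$ is the tangential trace, and $E$ is sought in $\mathcal X=\{E\in H(\curl,\Omega):E_T\in L^2(\partial\Omega)^3\}$.

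In $B_{r_2}$, the magnified problem has the data $(\hat\eps,\hat\mu,\hat f)(x)=(\tau\eps,\tau\mu,\tau^2f)(\tau x)$. Its solution $(\hat E,\hat H)$ is compared there with $(\tilde E,\tilde H)(x)=\tau(E,H)(\tau x)$. The space $\cN$, the condition on $\hat f$ and the normalization are as in the scalar case with $k>0$, applied to the electric field. The boundary measurement is $\Lambda_\delta g=E_T$.

For $n_j\ge1$ let $\mathbf a_j=\lambda_j^{-1}\nabla_{\partial B_1}Y_j$ and $\mathbf b_j=e_r\times\mathbf a_j$. Write the $j$th mode of $E$ as
\[
E_0(r)Y_je_r+r^{-1}\big(E_1(r)\mathbf a_j+E_2(r)\mathbf b_j\big),
\]
and similarly for $H$. To each $j$ we attach two pairs,
\begin{equation}\label{pairs}
(u,p)=(E_2,-ikH_1)\qquad\text{and}\qquad(u,p)=(H_2,ikE_1).
\end{equation}
We define $\hat U$, $\omega_1$ and $\omega_2$ by \eqref{omega}, using both pairs for $(\hat E,\hat H)$ at $r=r_2$.

\begin{theorem}\label{thm3}
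Assume that the lens is transparent. For every object and $0<\delta\le1$, problem \eqref{maxwell} has a unique normalized solution. Statements (a)--(d) of Theorem \ref{thm1} hold for $(E,H)$, with $P_\delta=k^2\delta\int_D(|E|^2+|H|^2)$ and with the $H^1$ norm replaced by
\[
\|E\|_{H(\curl)}+\|H\|_{H(\curl)}+\|E_T\|_{L^2(\partial\Omega)} .
\]
The lower bound in (c) holds for real $\eps$ and $\mu$. If both $\hat\eps$ and $\hat\mu$ satisfy \eqref{K}, then $\|\Lambda_\delta-\hat\Lambda\|\le C\delta^{4K/(K+1)^2}$.
\end{theorem}

\begin{proof}
The last assertion is proved in Section \ref{sec-rate}. For the others we check the ingredients of Section \ref{sec-proof1}.

\emph{The lens.} The curl of the $j$th mode of $E$ is
\[
-\lambda_jr^{-2}E_2Y_je_r+r^{-1}\big(-E_2'\mathbf a_j+(E_1'-\lambda_jE_0)\mathbf b_j\big).
\]
In $D$, with $\eps_r,\eps_t$ replaced by $\eps_r+i\delta r^2,\eps_t+i\delta$ and likewise for $\mu$, system \eqref{maxwell} becomes
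\begin{align*}
-\lambda_jE_2&=ik\mu_rH_0,& -E_2'&=ik\mu_tH_1,& H_1'-\lambda_jH_0&=-ik\eps_tE_2,\\
\lambda_jH_2&=ik\eps_rE_0,& H_2'&=ik\eps_tE_1,& E_1'-\lambda_jE_0&=ik\mu_tH_2 .
\end{align*}
The radial mode of degree zero vanishes. Eliminating $H_0$ and $E_0$, we find that the pairs \eqref{pairs} solve \eqref{ode} for the lossy versions of the triples \eqref{triples}. These satisfy \eqref{loss}, so Lemma \ref{lem1} applies. Moreover,
\[
\int_D(|E|^2+|H|^2)\asymp\sum\lambda_j\int_{r_1}^{r_2}|U_j|^2\,dr,
\]
which gives \eqref{power}.

\emph{Traces.} The tangential trace space of $H(\curl)$ on a sphere has the squared norm $\sum(\lambda_j^{-1}|E_1|^2+\lambda_j|E_2|^2)$; see \cite[Chapters 3 and 9]{Monk}. Thus $\cH$ is exactly the space of pairs of tangential traces of $E$ and $H$. The dilation preserves $E_1,E_2,H_1,H_2$. For any two fields $E$ and $H^*$,
\begin{equation}\label{pairing}
\int_{\partial B_r}(E\times H^*)\cdot e_r=\sum_j(E_1H_2^*-E_2H_1^*).
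\end{equation}
In particular, $\sum\Im(p\bar u)=k\Re\int_{\partial B_r}(E\times\bar H)\cdot e_r$.

\emph{The magnified problem.} It reads $\fa(E,\Psi)=ik\int_\Omega\hat f\cdot\Psi+ik\int_{\partial\Omega}g\cdot\Psi_T$ for $\Psi\in\mathcal X$, where now
\[
\fa(E,\Psi)=\int_{\Omega\setminus\Gamma}\big(\hat\mu^{-1}\curl E\cdot\curl\Psi-k^2\hat\eps E\cdot\Psi\big)-ik\int_{\partial\Omega}E_T\cdot\Psi_T .
\]
We recall why the Fredholm alternative holds for measurable coefficients. The form splits along $\mathcal X=\mathcal X_0\oplus\nabla H^1_0(\Omega)$, where $\mathcal X_0=\{E\in\mathcal X:\dive(\hat\eps E)=0\}$. It is invertible on the gradients. On $\mathcal X_0$ it is coercive up to the $L^2$ norm, as one sees from $\Re\fa(E,\bar E)-\Im\fa(E,\bar E)$.

It remains to see that $\mathcal X_0$ embeds compactly in $L^2$. Let $E^n\rightharpoonup0$ in $\mathcal X_0$, and write $E^n=W^n+\nabla\varphi^n$ with $\varphi^n\in H^1_0$ and $\dive W^n=0$. Divergence-free fields in $\mathcal X$ embed in $H^{1/2}(\Omega)$ \cite{Costabel}, so $W^n\to0$ in $L^2$. Hence $\int\hat\eps E^n\cdot\overline{E^n}=\int\hat\eps E^n\cdot\overline{W^n}\to0$, as required.

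Elements of $\cN$ have zero Cauchy data on $\partial\Omega$, by the imaginary part of $\fa$. They therefore vanish outside $B_{r_2}$.

\emph{Conclusion.} In Step 2, lift the jump of $E_T$ by a field supported in an exterior collar of $\Gamma$. The jump of $H_T$ defines a bounded functional on $\mathcal X$ by \eqref{pairing}. This gives \eqref{jump}, and \eqref{passive} follows from \eqref{pairing} and Green's formula. Steps 3 and 5 are unchanged.

In Step 4, the symmetry of $\fa$ and \eqref{pairing} bound $|\int_{\partial\Omega}g^*\cdot(E-\hat E)_T|$ by $C\sum|\hat U_j^*||X_j|$. The two energy identities hold with $E_T$ and $ikg$ in place of $u$ and $g$.
\end{proof}

\section{Rates of convergence}\label{sec4}

In this section we dilate the magnified problem so that $r_2=1$. This changes $\omega_1$ only by bounded factors.

\subsection{A weighted inequality}

We work with pairs formed by a gradient and a divergence-free field, a point of view developed by Iwaniec and Sbordone \cite{IS} together with inequalities of the form \eqref{K}. Let $u\in H^1_{\rm loc}(\mR^d)$ and $F\in L^2(\mR^d)^d$ satisfy $\nabla u\in L^2$ and $\dive F=0$. Let $u_j(r)$ and $p_j(r)$ be the coefficients of $u$ and of $r^{d-1}F\cdot e_r$ on $\partial B_r$. Set
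\begin{gather*}
Q_q=|\nabla u|^2+|F|^2-2q\,\Re(F\cdot\nabla\bar u),\qquad y=-\log|x|,\\
T(\delta)=\sum_{n_j\ge1}m_j\big(\lambda_j|u_j(1)|^2+\lambda_j^{-1}|p_j(1)|^2\big).
\end{gather*}

\begin{lemma}\label{lem3}
Let $q>1$ and $s=2/(1+q)$. There are $c,C>0$, depending only on $q$ and $d$, such that for $0<\delta\le1$
\[
\int_{B_1}\frac{Q_q\,dx}{(y+\delta)^s}\ge c\,\delta^{-s}T(\delta)-C\Big(\|\nabla u\|_{L^2}^2+\|F\|_{L^2}^2+\int_{|x|>1}\frac{|F-\nabla u|^2}{|y|^s}\,dx\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $u$ and $F$ are real.

\emph{Separation of variables.} On each sphere, expand the fields in $Y_je_r$ and $\nabla_{\partial B_1}Y_j$. The remaining part of $F$ is orthogonal to $\nabla u$, and $F$ has zero total flux. Hence that part and the mode of degree zero make nonnegative contributions to the spherical integral of $Q_q$, and we discard them.

Fix $j$ with $n=n_j\ge1$, and put $\lambda=\lambda_j$, $\theta=(d-2)/2$ and $\zeta=n+\theta$. Then $\zeta^2=\lambda^2+\theta^2$. Regard
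\[
v=(v_1,v_2)=(r^\theta u_j,\ -r^{-\theta}p_j/\lambda)
\]
as a function of $y$, and denote $d/dy$ by a dot. We have $dx=r^d\,dy\,d\xi$. After multiplication by $r^{d/2}$, the radial and tangential coefficients of $\nabla u$ and $F$ are, respectively,
\[
(-\dot v_1-\theta v_1,\ \lambda v_1)\qquad\text{and}\qquad(-\lambda v_2,\ \dot v_2-\theta v_2).
\]
The last entry comes from $\dive F=0$. In particular $v\in H^1(\mR)^2$. The contribution of this mode to $Q_q\,dx$ is $Q_{q,j}\,dy$, where
\[
Q_{q,j}=|\dot v|^2+\zeta^2|v|^2-\frac d{dy}(M_qv\cdot v),\qquad M_q=\begin{pmatrix}-\theta&q\lambda\\ q\lambda&\theta\end{pmatrix}.
\]
Integrating this formula with $q=0$ over $\mR$ gives
\begin{equation}\label{trace}
\sum_j\zeta|v(0)|^2\le C\big(\|\nabla u\|_{L^2}^2+\|F\|_{L^2}^2\big).
\end{equation}
The eigenvalues of $M_q$ are $\pm q_j\zeta$ with $1\le q_j\le q$. Let $v_\pm$ be the components of $v$ in an orthonormal eigenbasis. Then
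\[
Q_{q,j}=\big(\dot v_+^2+\zeta^2v_+^2-2q_j\zeta v_+\dot v_+\big)+\big(\dot v_-^2+\zeta^2v_-^2+2q_j\zeta v_-\dot v_-\big).
\]
We integrate each bracket over $y>0$ against $w=(y+\delta)^{-s}$.

\emph{The component $v_+$.} We use a ground state substitution. Put $b=1+q=2/s$ and $\varphi(t)=b/(1+bt)-1$. Then
\[
\varphi-q=-\frac{b^2t}{1+bt},\qquad \varphi'+\varphi^2-\frac st(\varphi-q)=1 .
\]
Hence, for any function $h(t)$,
\[
t^{-s}(h'^2+h^2-2qhh')=t^{-s}(h'-\varphi h)^2-\Big(\frac{b^2t^{1-s}}{1+bt}\,h^2\Big)' .
\]
Taking $t=\zeta(y+\delta)$ and integrating, we obtain
\[
\int_0^\infty w\big(\dot v_+^2+\zeta^2v_+^2-2q\zeta v_+\dot v_+\big)\,dy\ge\delta^{-s}\zeta\,\frac{b^2\zeta\delta}{1+b\zeta\delta}\,v_+(0)^2\ge\delta^{-s}m_j\zeta\,v_+(0)^2 .
\]
Since $q_j\le q$, the first bracket is at least $q_j/q$ times the bracket in this integral.

\emph{The component $v_-$.} Let $\|h\|_w^2=\int_0^\infty w(\dot h^2+\zeta^2h^2)\,dy$. The weighted integral of the second bracket is a quadratic form bounded by $(1+q)\|\cdot\|_w^2$. On functions with $h(0)=0$ it is at least $\|h\|_w^2$, because then $2\int wh\dot h=-\int\dot wh^2\ge0$. Write $v_-=h+v_-(0)e^{-\zeta y}$. By Young's inequality, the form at $v_-$ is at least
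\[
-C\|v_-(0)e^{-\zeta y}\|_w^2\ge-C\zeta^{1+s}v_-(0)^2 ,
\]
where we used $s<1$. Since $\delta^{-s}m_j\le\zeta^s$, the estimates for the two components combine to give
\begin{equation}\label{inner}
\int_0^\infty wQ_{q,j}\,dy\ge q^{-1}\delta^{-s}m_j\zeta|v(0)|^2-C\zeta^{1+s}v_-(0)^2 .
\end{equation}

\emph{The exterior.} Let $v^\circ_\pm$ be the components of $v$ in an orthonormal eigenbasis of $M_1$, whose eigenvalues are $\pm\zeta$. Then
\[
Q_{1,j}=(\dot v^\circ_+-\zeta v^\circ_+)^2+(\dot v^\circ_-+\zeta v^\circ_-)^2,\qquad
v^\circ_-(0)=\int_{-\infty}^0e^{\zeta y}(\dot v^\circ_-+\zeta v^\circ_-)\,dy .
\]
The Cauchy--Schwarz inequality gives
\[
\zeta^{1+s}v^\circ_-(0)^2\le C\int_{-\infty}^0|y|^{-s}Q_{1,j}\,dy .
\]
The unit eigenvectors of $M_q$ and of $M_1$ can be chosen within $C/\zeta$ of $(1,\pm1)/\sqrt2$. Therefore $|v_-(0)|\le|v^\circ_-(0)|+C|v(0)|/\zeta$.

Insert these bounds in \eqref{inner} and sum over $j$. The lemma follows from \eqref{trace}, from $Q_1=|F-\nabla u|^2$, and from $\zeta|v(0)|^2\asymp\lambda_j|u_j(1)|^2+\lambda_j^{-1}|p_j(1)|^2$.
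\end{proof}

\begin{lemma}\label{lem4}
Let $\hat A$ satisfy \eqref{K} in $\mR^d$ and equal $I$ outside $B_1$. Let $u$ and $F$ be as above, and assume that $|F-\hat A\nabla u|\le\Psi$ for some $\Psi\in H^1(\mR^d)$. Then
\[
T(\delta)\le C(K,d)\,\delta^{4K/(K+1)^2}N,\qquad\text{where } N=\|\nabla u\|_{L^2}^2+\|\Psi\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Let $q=(K+K^{-1})/2$, so that $s=2/(1+q)=4K/(K+1)^2<1$. The trace theorem on the spheres near $\partial B_1$ gives
\[
\int_{\mR^d}|y|^{-t}\Psi^2\le C_tN\qquad\text{for }0\le t<1 .
\]
In particular, the negative term in Lemma \ref{lem3} is at least $-CN$.

Choose $q'>q$ so close to $q$ that $s'=2/(1+q')$ satisfies $2s-s'<1$. By \eqref{K} and Young's inequality we have, pointwise and with some $\eta>0$,
\[
Q_q\le C\Psi(|\nabla u|+\Psi),\qquad Q_{q'}\le-\eta|\nabla u|^2+C\Psi^2 .
\]
Apply Lemma \ref{lem3} with $q'$, drop the term containing $T$, and let $\delta\downarrow0$. This gives $\int_{B_1}y^{-s'}|\nabla u|^2\le CN$. Consequently
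\[
\int_{B_1}\frac{Q_q}{(y+\delta)^s}\le C\Big(\int_{B_1}y^{-s'}|\nabla u|^2\Big)^{1/2}\Big(\int_{B_1}y^{s'-2s}\Psi^2\Big)^{1/2}+C\int_{B_1}y^{-s}\Psi^2\le CN .
\]
Lemma \ref{lem3} with $q$ now gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(i) and of the rate in Theorem \ref{thm3}}\label{sec-rate}

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{B_1}$, and extend the coefficients by $I$ outside $\Omega$.

In the scalar case put $u=\chi\hat u$. The function $h=\dive(\hat A\nabla u)$ has compact support and zero mean, and $\|h\|_{L^2}\le C(\|f\|_{L^2}+\|g\|_{L^2})$. Hence $\Phi=-\nabla\Delta^{-1}h$ satisfies $\|\Phi\|_{H^1(\mR^d)}\le C\|h\|_{L^2}$. Apply Lemma \ref{lem4} with $F=\hat A\nabla u+\Phi$ and $\Psi=|\Phi|$.

Since $m_j/\lambda_j\le\delta$, the trace of $\Phi$ contributes at most $C\delta\|\Phi\|^2_{H^1}$ to $\omega_1$. The mode of degree zero, when present, has $m_j=\delta$. Thus $\omega_1(\delta)\le CT(\delta)+C\delta(\|f\|_{L^2}^2+\|g\|_{L^2}^2)$. This proves the first estimate in (i), and Theorem \ref{thm1}(c) gives the second.

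For the Maxwell system let $f=0$. The Helmholtz decomposition in $\mR^3$ gives $\chi\hat E=\nabla u+W$ with $\|\nabla u\|_{L^2}+\|W\|_{H^1}\le C\|g\|_{L^2}$. Also $\dive(\hat\eps\chi\hat E)=\nabla\chi\cdot\hat E$. As above, there is $\Phi$ with $\|\Phi\|_{H^1}\le C\|g\|_{L^2}$ such that $F=\hat\eps\chi\hat E+\Phi$ is divergence-free. Lemma \ref{lem4} applies with $\hat A=\hat\eps$ and $\Psi=C|W|+|\Phi|$.

At $r=1$, up to coefficients of the traces of $W$ and $\Phi$, we have $\hat E_1=\lambda_ju_j$ and $\lambda_j\hat H_2=ikp_j$. So the pairs $(\hat H_2,ik\hat E_1)$ contribute at most $CT(\delta)+C\delta\|g\|_{L^2}^2$ to $\omega_1$. The other pairs are handled in the same way, with $(\hat H,\hat\mu)$ in place of $(\hat E,\hat\eps)$. Statement (c) of Theorem \ref{thm3} concludes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}(ii)}

Let $k=0$ and $f=0$, and let the object be real. The bound $s_d(K)\ge4K/(K+1)^2$ follows from (i). Put
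\[
\mathcal L(\delta)=\int_{1<|x|<1+\delta}|\nabla\hat u|^2 .
\]
In an annulus $1<|x|<R$, the function $\hat u$ is the sum of a function harmonic in $B_R$ and a series $\sum_{n_j\ge1}c_jr^{2-d-n_j}Y_j$. For the first part, both $\omega_1$ and $\mathcal L$ are $O(\delta)$. For the second, both are comparable to $\sum m_j\lambda_j|c_j|^2$. Hence, for fixed $g$ and $0<s\le1$,
\begin{equation}\label{layer}
\omega_1(\delta)=O(\delta^s)\iff\mathcal L(\delta)=O(\delta^s).
\end{equation}
We use the measurable Riemann mapping theorem and Stoilow's factorization, both from \cite[Chapter 5]{AIM}.

\medskip\noindent\emph{Step 1: $s_2(K)\ge1-\cB(K)$.} Let $d=2$ and $0<s<1-\cB(K)$. Take $g$ real. In $B_R$, the field $\hat A\nabla\hat u$ rotated by $\pi/2$ is the gradient of a function $u^*$. By \eqref{K}, the map $\hat u+iu^*$ is $K$-quasiregular, and it is holomorphic for $1<|z|<R$.

Let $\phi\in\mathcal Q_K$ have the same Beltrami coefficient in the unit disc. Then $\hat u+iu^*=h\circ\phi$ with $h$ holomorphic in $\phi(B_R)$. So $|\nabla\hat u|\le C|\phi'|$ just outside the unit circle. Since $b_\phi<1-s$, integrating over the radius gives $\mathcal L(\delta)=O(\delta^s)$.

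By \eqref{layer} and linearity, the operators $g\mapsto\delta^{-s/2}m^{1/2}\hat U$ are bounded in $\delta$ at each $g$. By the Banach--Steinhaus theorem they are uniformly bounded. Theorem \ref{thm1}(c) then gives $\|\Lambda_\delta-\hat\Lambda\|=O(\delta^s)$.

\medskip\noindent\emph{Step 2: $s_d(K)\le1-\cB(K)$ for all $d\ge2$.} Let $\phi\in\mathcal Q_K$ have $b_\phi>0$, and let $1-b_\phi<s<1$. Call a point of the unit circle \emph{bad} for $\phi$ if, for each of its neighborhoods $V$,
\[
\int_{V\cap\{1<|z|<1+\delta\}}|\phi'|^2\quad\text{is not }O(\delta^s).
\]
The circular means of $|\phi'|^2$ decrease with the radius. So the integral over the whole annulus is at least $\delta\int_0^{2\pi}|\phi'((1+\delta)e^{it})|^2dt$, which is not $O(\delta^s)$. By compactness, $\phi$ has a bad point $z_0$.

We next build a symmetric map whose bad points accumulate at $1$. For $n\ge1$, choose disjoint discs $V_n\subset\{\Re z>1/2,\ \Im z>0\}$ centered at $z_n=\exp(i2^{-n})$. Let $R_n$ be the rotation taking $z_n$ to $z_0$. Define a Beltrami coefficient equal to that of $\phi\circ R_n$ in $V_n$, extended by symmetry to the mirror images of these discs in the real axis, and zero elsewhere. Let $\psi\in\mathcal Q_K$ be the corresponding map. By uniqueness, $\psi(\bar z)=\overline{\psi(z)}$. In $V_n$, the map $\psi$ is a conformal map composed with $\phi\circ R_n$. So every $z_n$ is bad for $\psi$.

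The matrix $A_\psi=(\det D\psi)(D\psi)^{-1}(D\psi)^{-T}$ has its eigenvalues in $[K^{-1},K]$. It equals $I$ for $|z|>1$ and for $\Re z<1/2$. For $x=(x',x_d)\in\mR^d$ put $z=|x'|+ix_d$. Define $\hat A(x)$ to be $A_\psi(z)$ on the plane spanned by $x'/|x'|$ and $e_d$, and the identity on the orthogonal complement. This is a real object satisfying \eqref{K}.

In a large ball centered at $0$ and containing $\overline\Omega$, let $u$ solve $\dive(\hat A\nabla u)=0$ with boundary values $x_d$. By uniqueness, $u$ depends only on $z$ and is odd in $x_d$. By the strong maximum principle it is positive for $x_d>0$.

As a function of $z$, it solves $\dive((\Re z)^{d-2}A_\psi\nabla u)=0$. Hence, near $\psi(1)$, the function $w=u\circ\psi^{-1}$ solves
\[
\dive(\varrho\nabla w)=0,\qquad \varrho=(\Re\psi^{-1})^{d-2}.
\]
The coefficient $\varrho$ is positive and H\"older continuous there, so $w$ is $C^1$ by Schauder's estimates. Moreover, $w$ vanishes on the real axis and is positive above it. Hopf's boundary point lemma holds for planar equations in divergence form with H\"older coefficients \cite{FG}, and it gives $\nabla w(\psi(1))\ne0$.

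Therefore $|\nabla u|\ge c|\psi'|$ at the points with $|z|>1$ in a neighborhood of $1$. That neighborhood contains a bad point $z_n$. For $g=\partial_\nu u|_{\partial\Omega}$ we have $\hat u=u$ up to a constant, so $\mathcal L(\delta)$ is not $O(\delta^s)$. By \eqref{layer} and Theorem \ref{thm1}(c), neither is $\|\Lambda_\delta-\hat\Lambda\|$. Thus $s_d(K)\le s$. Since $\cB(K)>0$, we may let $s\downarrow1-b_\phi$ and then take the supremum over $\phi$.

\medskip\noindent\emph{Step 3: blow-up in the lens.} Take $u$ from Step 2 and $\chi$ from Section \ref{sec-rate}. The function $\chi u$ solves the magnified problem with $g=0$ and a smooth source $f$ supported outside $\overline{B_1}$. It has the same Cauchy data on $\Gamma$ as $u$. For these data $\omega_1(\delta)$ is not $O(\delta)$, so $\sum\lambda_j|\hat U_j|^2=\infty$. By Step 5 of Section \ref{sec-proof1}, $\|\nabla u_\delta\|_{L^2(D)}\to\infty$. \hfill$\Box$

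\end{document}
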